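\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cf}[1]{\langle #1\rangle}

\begin{document}

\title{Deformations of K-equivalent toric varieties}
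\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that K-equivalent complete toric varieties have the same deformations to second order. Deformations that preserve a subtorus of codimension at most 3 agree to every order. Neither projectivity nor a factorization into flops is needed.
\end{abstract}

\maketitle

The main result of this note compares the deformations of the two sides of a K-equivalence.

\begin{thm}\label{main.thm}
Let $\phi:X\map X'$ be a K-equivalence of complete complex varieties with $\QQ$-factorial, terminal singularities, and assume that $X$ is toric. Let $X_A$ be a deformation of $X$ over a local Artin $\CC$-algebra $(A,\fm)$. Suppose that either
\begin{enumerate}
\item $\fm^3=0$, or
\item the action of a subtorus of codimension $\leq 3$ extends to an action on $X_A$ over $A$.
\end{enumerate}
Then there is a unique deformation $X'_A$ of $X'$ such that $\phi$ extends to a map $X_A\map X'_A$ that is an isomorphism outside subsets of codimension $\geq 2$.
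\end{thm}

Here a birational map is a K-equivalence if $K_X$ and $K_{X'}$ have the same pull-back to a common resolution. It follows that $X'$ is also toric (Paragraph~\ref{fans.say}), so the statement is symmetric in $X$ and $X'$. The union $U$ of the orbits of codimension $\leq 1$ is common to the two varieties, and both $\Def_X$ and $\Def_{X'}$ are subfunctors of $\Def_U$. The theorem compares these subfunctors.

\medskip

{\it Comments \ref{main.thm}.3.}
Wang conjectured that K-equivalent, smooth, complete varieties have canonically isomorphic local deformation spaces, with K-equivalent universal families \cite[4.3]{wang}. In dimension 3 this follows from the theory of flops in families \cite[Secs.11--12]{km}. For holomorphic symplectic manifolds see \cite{huy}.

Theorem~\ref{main.thm} does not settle the conjecture. It treats only toric varieties and Artin bases, and even there it leaves open the deformations of order $\geq 3$ that have little symmetry. On the other hand, it holds in all dimensions, and it covers obstructed deformations.

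Such deformations are common. The first order deformations of a smooth, complete toric variety are described in \cite{ilten}, and the homogeneous ones extend to 1-parameter families \cite{iv}. These families cannot always be combined \cite{it}. Already for 3-folds, the first obstructions can be cubic and the deformation space can be generically non-reduced \cite{ir}. The natural approach would be to write $\phi$ as a composite of flops, but this is not always possible; see Example~\ref{flops.exmp}.

\medskip

The fans of $X$ and $X'$ give two triangulations of the same polyhedral sphere $P\subset N_\RR$, where $N$ is the lattice of 1-parameter subgroups. The sphere $P$ is a disjoint union of {\it flats}. These are the maximal connected open pieces of affine subspaces along which $P$ is locally a product (Paragraph~\ref{fans.say}). They need not be convex. Our technical result is the following criterion.

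\begin{thm}\label{flats.thm}
Let $\phi:X\map X'$ be as in Theorem~\ref{main.thm}. Let $T_0$ be a subtorus, and $N_0\subset N_\RR$ the span of its 1-parameter subgroups. Assume that, for every flat $C$ of dimension $\geq 3$ on which the two triangulations differ, the linear span of $C$ contains a nonzero vector of $N_0$.

Then the conclusion of Theorem~\ref{main.thm} holds for every $T_0$-equivariant deformation $X_A$.
\end{thm}

This is proved in Paragraph~\ref{flats.pf}. A point of $P$ is a monomial valuation. The basic observation is that certain points of $P$, which we call rigid, lift canonically to every $T_0$-equivariant deformation. At each order, the obstructions on $X$ and on $X'$ are torsors over subsets of $P$, and the canonical lifts identify these torsors over the rigid points. A vector of $N_0$ gives a half-line of rigid points from any rigid point to infinity. This half-line may leave and re-enter the flat many times, but it still forces the identification to extend across the flat. In this way we avoid constructing any intermediate variety.

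Part (2) of Theorem~\ref{main.thm} follows by counting dimensions. Part (1) is reduced to a subtorus of codimension $\leq 2$ in Paragraph~\ref{main.pf}.

\section{Examples and consequences}

The first example shows that one cannot treat the new orbits of $X'$ one at a time.

\begin{exmp}\label{local.exmp}
In $\ZZ^4$ set $a=(2,1,-1,-1)$ and $b=(-2,-1,2,2)$. Let $Y$ be the smooth toric variety whose maximal cones are spanned by
$$
\{a,e_1,e_2\},\qquad \{e_1,e_2,e_3,e_4\},\qquad \{e_3,e_4,b\}.
$$
All 6 vectors have coordinate sum 1, and
$$
2a+b=2e_1+e_2,\qquad a+b=e_3+e_4.
$$
Thus the smooth cone spanned by $a,b$ lies in the support of the fan, and its toric valuations have the same discrepancies over $Y$ as over the chart $U_{ab}$.

The vector field $\xi_1=x_3^{-1}\,\partial/\partial x_1$ is regular on the overlap of the first 2 charts, and $\xi_2=x_2^{-1}\,\partial/\partial x_3$ is regular on the overlap of the last 2. Gluing by $\exp(s\xi_1)$ and $\exp(t\xi_2)$ gives a deformation of $Y$ over $\CC[s,t]/(s^2,t^2)$. Its transition function between $U_a$ and $U_b$ is
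$$
\exp(s\xi_1)\exp(t\xi_2)=\exp(t\xi_2)\exp(s\xi_1)\exp\bigl(st[\xi_1,\xi_2]\bigr).
$$
Now $\xi_2$ is regular on $U_a$ and $\xi_1$ is regular on $U_b$. So, modulo $st$, the deformation of $U_a\cup U_b$ extends to $U_{ab}$. However,
$$
[\xi_1,\xi_2]=(x_1x_2x_3^2)^{-1}\cdot x_1\frac{\partial}{\partial x_1}.
$$
The monomial has a simple pole along both divisors, and $e_1$ is not in the span of $a,b$. Hence the bracket is not a sum of a regular vector field on $U_a$ and one on $U_b$, and the extension fails at second order.
\end{exmp}

\begin{exmp}\label{flops.exmp}
There are K-equivalent, smooth, complete toric 5-folds that are not connected by toric flips, flops and anti-flips, even if $\QQ$-factorial singularities are allowed on the way \cite[1.2]{fs-b}. One of them is not projective. There are also K-equivalent, smooth, projective toric 4-folds that are not connected by elementary flops through smooth toric varieties \cite[1.1]{fs-a}.

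For projective toric varieties, a factorization into flops with possibly singular intermediate models is stated in \cite[Thm.5]{kaw}. We do not rely on it. Its proof in the arXiv version uses that a wall belonging to only one of the two fans gives a $K$-trivial curve, and this fails for the product of an Atiyah flop with ${\mathbb P}^1$.
\end{exmp}

For smooth varieties, Theorem~\ref{main.thm} has the following consequences for the Kuranishi spaces.

\begin{cor}\label{kur.cor}
Let $X,X'$ be K-equivalent, smooth, complete varieties, with $X$ toric.
\begin{enumerate}
\item Restriction to $U$ identifies $H^1(X,T_X)$ with $H^1(X',T_{X'})$. Under this identification, the brackets $\Sym^2H^1\to H^2$ of $X$ and of $X'$ have the same kernel.
\item If the weights of the torus on $H^1(X,T_X)$ span a lattice of rank $\leq 3$, then $\Def_X=\Def_{X'}$, and the Kuranishi spaces are isomorphic.
\end{enumerate}
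\end{cor}

\begin{proof}
By (\ref{main.thm}.1) the two functors agree on rings with $\fm^3=0$. So they have the same tangent space, and their hulls have the same quadratic relations. These relations form the annihilator of the kernel of the bracket, which gives (1).

For (2), choose a subtorus $T_0$ of codimension $\leq 3$ that acts trivially on $H^1(X,T_X)$. The obstructions to equivariant lifting lie in $H^2(X,T_X)^{T_0}$, a direct summand of $H^2(X,T_X)$, and any two lifts differ by an invariant class. By induction on the length, the $T_0$-action extends to every deformation of $X$. By (1) the same holds for $X'$, so (\ref{main.thm}.2) applies in both directions. Finally, formally isomorphic analytic germs are isomorphic by \cite{artin}.
\end{proof}

\section{Comparing the obstructions}

See \cite{cls} for toric varieties. We write $T$ for the torus and $M$ for the dual of $N$.

\begin{say}[Fans and flats]\label{fans.say}
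A K-equivalence of terminal varieties is an isomorphism in codimension 1. So the vector fields that generate the $T$-action extend to $X'$. Since $X'$ is compact, they integrate to a holomorphic action of the Lie algebra of $T$, which agrees with the birational action of $T$. Thus the rational map $T\times X'\map X'$ is holomorphic, hence a morphism. Therefore $X'$ is toric, and we may take $\phi$ to be the identity on $T$.

The two fans have the same set $V\subset N$ of primitive ray generators. Replacing each cone by the convex hull of its generators, we get simplicial complexes $\Sigma$ and $\Sigma'$ with vertex set $V$. K-equivalence says that they have the same support $P$; this is the boundary of the shed of \cite{reid}. Since $X$ is terminal, $P\cap N=V$. Simplices are closed unless stated otherwise, and $U_\sigma$ is the affine chart of a simplex $\sigma$.

For $x\in P$ let $\Lambda_x$ be the largest linear subspace whose translations preserve the tangent cone of $P$ at $x$. It is constant along the open simplices of any triangulation of $P$, and contains their directions. If $y\in P$ is close to $x$, then
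$$
\Lambda_y=\Lambda_x \ \ \text{for } y-x\in \Lambda_x,
\qquad\text{and}\qquad
\Lambda_y\supset \Lambda_x+\RR(y-x)\ \ \text{in general.}
$$
Hence $P_d:=\{x:\dim \Lambda_x\leq d\}$ is closed, it is a subcomplex of both $\Sigma$ and $\Sigma'$, and near a point $x\in P_d\setminus P_{d-1}$ it coincides with $x+\Lambda_x$.

A {\it flat} of dimension $d$ is a connected component $C$ of $P_d\setminus P_{d-1}$. It is a bounded open subset of a $d$-dimensional affine space $E$, and $\partial C:=\bar C\setminus C$ is contained in $P_{d-1}$. Both $\bar C$ and $\partial C$ are subcomplexes of both triangulations. Since $E$ is spanned by a simplex, $0\notin E$, so the linear span of $C$ has dimension $d+1$. Note that $\Sigma$ and $\Sigma'$ agree on $P_1$, since they have the same vertices.
\end{say}

We describe deformations by a variant of the 0-cochains of Ilten and Robins \cite{ir}. The use of the Euler sequence to replace $T_X$ by a simpler sheaf of Lie algebras is also taken from there.

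\begin{defn}[Systems of cosets]\label{sys.defn}
Fix a sublattice $M_0\subset M$. Let $\fg$ be the Lie algebra with basis $\{\chi^u\partial_\rho: u\in M_0,\ \rho\in V\}$ and bracket
$$
[\chi^u\partial_\rho,\chi^w\partial_\pi]=w(\rho)\,\chi^{u+w}\partial_\pi-u(\pi)\,\chi^{u+w}\partial_\rho.
$$
These are vector fields on the Cox torus $(\CC^*)^V$. They act on $\CC[M]$ by $\chi^u\partial_\rho(\chi^m)=m(\rho)\chi^{m+u}$. For $v\in V$, let $\fh_v\subset \fg$ be the subalgebra of those that are regular along the coordinate hyperplane of $v$. It is spanned by the $\chi^u\partial_\rho$ such that
$$
u(v)\geq 0,\qquad\text{or}\qquad u(v)=-1 \text{ and } \rho=v.
\eqno{(\ref{sys.defn}.1)}
$$
For a simplex $\sigma$ with vertices in $V$, let $\fh_\sigma$ be the intersection of the $\fh_v$ over its vertices. Given $(A,\fm)$, we have nilpotent groups
$$
G:=\exp(\fg\otimes\fm)\supset H_\sigma:=\exp(\fh_\sigma\otimes \fm).
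$$
A {\it system} over $A$, with weights in $M_0$, is a collection $c$ of cosets $c_v\in G/H_v$, one for each $v\in V$. A simplex $\sigma$ is {\it good} for $c$ if
$$
c_\sigma:=\textstyle\bigcap_{v\in \sigma\cap V}c_v
$$
is nonempty. Then $c_\sigma$ is a coset of $H_\sigma$. A triangulation is good if all of its simplices are.

A system defines a deformation $U_c$ of $U$: glue $U_v\times\Spec A$ to $T\times \Spec A$ by any element of $c_v$.
\end{defn}

\begin{lem}\label{sys.lem}
\begin{enumerate}
\item If $\Sigma$ is good for $c$, then $U_c$ extends to a deformation of $X$. A deformation of $U$ has at most one extension to $X$.
\item Every deformation $X_A$ arises this way. If $X_A$ is $T_0$-equivariant, we can take $M_0$ to be the lattice of characters that are trivial on $T_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Pick $g_\sigma\in c_\sigma$. Then $g_\sigma^{-1}g_\tau\in H_{\sigma\cap\tau}$, where $H_\emptyset=G$, and these elements glue the trivial deformations of the $U_\sigma$. Since $X$ is normal, the structure sheaf of any deformation is the push-forward of its restriction to $U$. This proves (1).

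The $U_\sigma$ have quotient singularities and are smooth in codimension 2, so they are rigid by \cite{schl}. Thus $X_A$ is given by a \v Cech cocycle with values in $\exp(T_X\otimes\fm)$. If $X_A$ is $T_0$-equivariant, then, $T_0$ being linearly reductive, the trivializations can be chosen equivariant. The cocycle then has weights in $M_0$.

Let $\cE:=\oplus_{\rho\in V}\cO_X(D_\rho)$, where the $D_\rho$ are the invariant divisors. The part of $H^0(U_\sigma,\cE)$ with weights in $M_0$ is $\fh_\sigma$. By the Euler sequence \cite[8.1.6]{cls}, $\cE\to T_X$ is surjective and its kernel is a trivial bundle. Since $H^i(X,\cO_X)=0$ for $i>0$, this map of Lie algebras is an isomorphism on $H^1$ and $H^2$, weight by weight. So the cocycle lifts to $\cE$, up to equivalence, by the usual induction over small extensions; see \cite[Sec.2.3]{ir}. We get a cocycle $h_{\sigma\tau}\in H_{\sigma\cap\tau}$. Fix $\sigma_0$ and set $c_v:=h_{\sigma_0\sigma}H_v$ for any $\sigma\ni v$.
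\end{proof}

\begin{say}[Rigid points]\label{rigid.say}
Call $x\in N_\RR$ {\it rigid} if there is no $w\in M_0$ with $-1<w(x)<0$. The rigid points form a closed set $F$, which contains $N$.

For $x\in F\cap P$ we define a subalgebra $\fk_x\subset\fg$. If $x\in V$, set $\fk_x:=\fh_x$. Otherwise let $\fk_x$ be the span of the $\chi^u\partial_\rho$ with $u(x)\geq 0$. Set $K_x:=\exp(\fk_x\otimes\fm)$. We claim that
$$
H_\sigma\subset K_x\qquad\text{whenever } x\in\sigma\cap F.
\eqno{(\ref{rigid.say}.1)}
$$
This is clear if $x$ is a vertex. Otherwise, take $\chi^u\partial_\rho\in\fh_\sigma$. By (\ref{sys.defn}.1), $u$ is negative on at most one vertex of $\sigma$, and there its value is $-1$. Thus $u(x)>-1$, and so $u(x)\geq 0$ since $x$ is rigid.

Therefore, if $\Sigma$ is good for $c$, then $c_\sigma K_x$ is a single coset of $K_x$. It does not depend on the simplex $\sigma\ni x$, as we see by comparing with the smallest one. If $\Sigma'$ is also good, we say that $\Sigma$ and $\Sigma'$ {\it match} at $x$ if they give the same coset. They always match at vertices. They {\it match} if they do so at every point of $F\cap P$.
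\end{say}

\begin{say}[The obstruction torsors]\label{tors.say}
Let $J\subset \fm$ be an ideal with $\fm J=0$, and let $c$ be a system over $A$. Assume that $\Sigma$ and $\Sigma'$ are good for its reduction $\bar c$ over $A/J$. For every simplex $\sigma$ of $\Sigma$ or $\Sigma'$, choose $g_\sigma\in G$ whose reduction is in $\bar c_\sigma$. For vertices we choose $g_v\in c_v$. A simplex that is in both triangulations gets only one element.

Fix $u\in M_0$ and $\rho\in V$, and set
$$
Z:=\{x\in P: u(x)\leq -1\},\quad\text{with the point $\rho$ removed if } u(\rho)=-1.
$$
This is an intrinsic version of the complexes that compute $H^i(X,T_X)$ in \cite{ilten,it}; it does not depend on the triangulation. A vertex $v$ is in $Z$ iff $\chi^u\partial_\rho\notin\fh_v$. Also,
$$
\text{if $\sigma\cap Z\neq\emptyset$, then it is convex and contains a vertex of $\sigma$.}
\eqno{(\ref{tors.say}.1)}
$$
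Indeed, removing an extreme point preserves convexity. If no vertex of $\sigma$ is in $Z$, then $u>-1$ on $\sigma\setminus\{\rho\}$, and $\sigma\cap Z$ is empty.

Fix a linear projection $\fm\to J$. For $g\in G$, let $\cf{g}\in J$ be the projection of the coefficient of $\chi^u\partial_\rho$ in $\log g$. The subgroup $G_J:=\exp(\fg\otimes J)$ is central, and $\log(g\exp\xi)=\log g+\xi$ for $\xi\in \fg\otimes J$. Let $K$ be either $H_\sigma$ with $\sigma\cap Z\neq\emptyset$, or $K_x$ with $x\in F\cap Z$. In both cases the corresponding subalgebra of $\fg$ is spanned by basis elements other than $\chi^u\partial_\rho$. Hence
$$
\cf{\ }\ \text{vanishes on $K$ and is a homomorphism on $KG_J$.}
\eqno{(\ref{tors.say}.2)}
$$

If $\pi$ is a face of $\sigma$ that meets $Z$, then $g_\sigma^{-1}g_\pi\in H_\pi G_J$. Set
$$
\kappa_{\sigma\pi}:=\cf{g_\sigma^{-1}g_\pi}.
$$
By (\ref{tors.say}.2) these satisfy the cocycle condition. So we can glue the spaces $(\sigma\cap Z)\times J$ for $\sigma\in\Sigma$, with fiber coordinates $p_\sigma$, by the rule $p_\pi=p_\sigma+\kappa_{\sigma\pi}$. We get a torsor $\cP\to Z$ under the discrete group $J$. It has a {\it vertex section} over $V\cap Z$, given by $p_v=0$. The torsor and its vertex section define a class
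$$
o(c,\Sigma)\in H^1(Z,V\cap Z;J),
$$
which is 0 iff the vertex section extends to $Z$. Replacing $g_\sigma$ by another choice $g_\sigma k$ only changes the coordinate $p_\sigma$ by $\cf{k}$. In the same way $\Sigma'$ gives $\cP'$ and $o(c,\Sigma')$.

\medskip

{\it Claim \ref{tors.say}.3.} $\Sigma$ is good for $c$ iff $o(c,\Sigma)=0$ for every $u,\rho$. The same holds for $\Sigma'$.

\medskip

If $\Sigma$ is good, choose $g_\sigma\in c_\sigma$; then every $\kappa_{\sigma\pi}$ is 0. Conversely, fix $\sigma$ and write $g_\sigma^{-1}g_v\in H_v\exp(\xi_v)$ with $\xi_v\in\fg\otimes J$. If the vertex section extends, then, by (\ref{tors.say}.1), $\kappa_{\sigma v}$ is the same for all vertices $v\in\sigma\cap Z$. That is, the coefficient of $\chi^u\partial_\rho$ in $\xi_v$ is the same for all vertices $v$ of $\sigma$ such that $\chi^u\partial_\rho\notin\fh_v$. Let $\xi\in\fg\otimes J$ have these common coefficients, and coefficient 0 when there is no such $v$. Then $\xi_v-\xi\in\fh_v\otimes J$ for every $v$, so $g_\sigma\exp(\xi)\in c_\sigma$. This proves the claim.

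Assume now, in addition, that $\Sigma$ and $\Sigma'$ match for $\bar c$. Take $x\in F\cap Z$, and let $\sigma\in\Sigma$ and $\tau\in\Sigma'$ contain $x$. Then $g_\sigma^{-1}g_\tau\in K_xG_J$. By (\ref{rigid.say}.1) and (\ref{tors.say}.2), the formula
$$
p'_\tau=p_\sigma+\cf{g_\sigma^{-1}g_\tau}
\eqno{(\ref{tors.say}.4)}
$$
is compatible with passing to faces of $\sigma$ and $\tau$ that contain $x$. It is constant on each of the finitely many closed subsets $\sigma\cap\tau\cap F\cap Z$. So it defines an isomorphism of torsors
$$
\Phi:\cP|_{F\cap Z}\cong \cP'|_{F\cap Z},
$$
which preserves the vertex sections. In particular,
$$
\text{if $\Phi$ extends to $Z$, then } o(c,\Sigma)=o(c,\Sigma').
\eqno{(\ref{tors.say}.5)}
$$
By (\ref{tors.say}.1), $\Phi$ has at most one extension over the part of $Z$ that lies in any given subcomplex.
\end{say}

\begin{say}[Proof of Theorem~\ref{flats.thm}]\label{flats.pf}
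Let $M_0:=M\cap N_0^\perp$. By Lemma~\ref{sys.lem}, it is enough to prove the following for systems with weights in $M_0$.

\medskip

{\it Claim \ref{flats.pf}.1.} If $\Sigma$ is good for $c$, then so is $\Sigma'$, and the two match.

\medskip

There is nothing to prove if $\fm=0$. Otherwise let $J$ be the last nonzero power of $\fm$. By induction the claim holds over $A/J$, so Paragraph~\ref{tors.say} applies. Fix $u$ and $\rho$. We extend $\Phi$ over $Z\cap P_d$, by induction on $d\geq 2$.

By Lemma~\ref{flip.lem} below, the simplices of $\Sigma'$ in $P_2$ are good for $c$, and the two triangulations match on $F\cap P_2$. Choose $g_\sigma\in c_\sigma$ for all simplices in $P_2$. Then both torsors are trivialized over $Z\cap P_2$, and there (\ref{tors.say}.4) reads $p'_\tau=p_\sigma$. So $\Phi$ extends over $Z\cap P_2$.

Next let $C$ be a flat of dimension $d\geq 3$, and assume that $\Phi$ has been extended over $Z\cap P_{d-1}$. If the triangulations agree on $C$, then they agree on $\bar C$, and the identity extends $\Phi$ over $Z\cap\bar C$. By uniqueness it agrees with the given extension on $Z\cap \partial C$. If they differ on $C$, we apply Lemma~\ref{ray.lem} below to the torsor of isomorphisms from $\cP$ to $\cP'$, and again get an extension over $Z\cap \bar C$. The closures of distinct $d$-dimensional flats meet only in $P_{d-1}$, so these extensions glue.

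Thus $\Phi$ extends to $Z$, for every $u,\rho$. By (\ref{tors.say}.5) and (\ref{tors.say}.3), $\Sigma'$ is good for $c$.

It remains to show that the triangulations match. Now we can choose $g_\sigma\in c_\sigma$ for every simplex of both. Then both torsors are trivialized, and the extension of $\Phi$ is a locally constant function $Z\to J$ that is 0 at the vertices. By (\ref{tors.say}.1) it is identically 0.

Let $x\in\sigma\cap\tau\cap F$ be a point that is not a vertex, where $\sigma\in\Sigma$ and $\tau\in\Sigma'$. Write $g_\sigma^{-1}g_\tau\in K_x\exp(\xi)$ with $\xi\in \fg\otimes J$. If $\chi^u\partial_\rho\notin\fk_x$, then $u(x)<0$, hence $u(x)\leq -1$, and $x$ lies in the corresponding set $Z$. So the coefficient of $\chi^u\partial_\rho$ in $\xi$ is $\cf{g_\sigma^{-1}g_\tau}=0$. Therefore $\xi\in\fk_x\otimes J$, and $g_\sigma^{-1}g_\tau\in K_x$. \qed
\end{say}

We still have to prove the two lemmas. The first one deals with the 2-dimensional flats, where flops are available.

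\begin{lem}\label{flip.lem}
If $\Sigma$ is good for $c$, then the simplices of $\Sigma'$ in $P_2$ are good, and the two triangulations give the same coset of $K_x$ for every $x\in F\cap P_2$.
\end{lem}

\begin{proof}
The triangulations agree on $P_1$, so we may work on one 2-dimensional flat $C$. A {\it flip} takes an edge whose interior is in $C$ and whose two triangles form a strictly convex quadrilateral, and replaces it by the other diagonal.

The two triangulations of $\bar C$ are connected by flips. This is well known \cite{lawson,ll}; here is the argument. Take a general positive definite quadratic form $q$ on $N_\RR$. For a triangulation, let $h$ be the piecewise linear function that agrees with $q$ at the vertices. If $h$ is not strictly convex across an edge in $C$, then that edge can be flipped, and the flip decreases the integral of $h$. So, after finitely many flips on each side, both functions $h,h'$ are strictly convex across all their edges in $C$. Then $h$ is convex on each triangle of the second triangulation, hence $h\leq h'$. By symmetry $h=h'$, so the triangulations are the same.

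It is thus enough to treat one flip, replacing $v_1v_2$ by $v_3v_4$. The triangles contain no lattice points besides their vertices, so the quadrilateral is a parallelogram: $v_1+v_2=v_3+v_4$. We index $\fh$, $H$ and $c$ by the subscripts of the vertices. If $\chi^u\partial_\rho\in\fh_{12}$, then $u(v_1)+u(v_2)\geq -1$, so $u(v_3)\geq 0$ or $u(v_4)\geq 0$. Hence $\fh_{12}=\fh_{123}+\fh_{124}$. By induction on the length of $A$, this implies that
$$
H_{12}=H_{123}\,H_{124}.
$$
The cosets $c_{123}$ and $c_{124}$ are contained in the same coset of $H_{12}$, so they have a common element $g$. It lies in all four cosets $c_{v_i}$, thus the new triangles are good. At a rigid point $x$ of the parallelogram, the coset is $gK_x$ both before and after the flip.
\end{proof}

\begin{lem}\label{ray.lem}
Let $C$ be a flat of dimension $\geq 2$. Assume that the linear span of $C$ contains a vector $f\neq 0$ on which $M_0$ vanishes. Let $Z$ be as in Paragraph~\ref{tors.say}, and let $\cD$ be a $J$-torsor over $Z\cap \bar C$.

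Then every section $s$ of $\cD$ over $Z\cap \bar C\cap(\partial C\cup F)$ extends to $Z\cap \bar C$.
\end{lem}

\begin{proof}
Let $E$ be the affine span of $C$. Set $Z_E:=\{x\in E:u(x)\leq -1\}$, again with $\rho$ removed if $u(\rho)=-1$. We may assume that $Z_E$ is not empty. It is the union of the closed subsets $Z\cap\bar C$ and $Z_E\setminus C$, which meet in $Z\cap\partial C$. Use $s$ to glue $\cD$ to the trivial torsor on $Z_E\setminus C$. We get a torsor on $Z_E$, and $s$ extends by 0 to a section over
$$
B:=(Z_E\setminus C)\cup(Z_E\cap F).
$$

If $u$ is not constant on $E$, then $Z_E$ is a closed half-space with at most one boundary point removed. Otherwise it is $E$ with at most one point removed. Let $Z_\infty\subset Z_E\setminus C$ be the complement in $Z_E$ of a large ball. Since $\dim E\geq 2$, in all cases $Z_\infty$ is connected and $\pi_1(Z_\infty)\to\pi_1(Z_E)$ is onto. So $s|_{Z_\infty}$ extends to a section $t$ over $Z_E$. The difference $s-t$ is a locally constant function on $B$ that vanishes on $Z_\infty$. We need to show that it vanishes on $Z_E\cap F$ and on $Z\cap\partial C$.

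Take $x\in Z_E\cap F$. If $f$ is parallel to $E$, then every $w\in M_0$ is constant on the line $x+\RR f$. At least one of the two half-lines starting at $x$ misses the removed point, and this half-line lies in $Z_E\cap F$.

If $f$ is not parallel to $E$, rescale it so that $f\in E$. Since $u(f)=0$, we have $x\neq f$. Along the half-line $x_r:=x+r(x-f)$, $r\geq 0$, we have
$$
w(x_r)=(1+r)\,w(x)\qquad\text{for every } w\in M_0.
$$
Thus $x_r$ is rigid, and $u(x_r)<-1$ for $r>0$. So this half-line also lies in $Z_E\cap F$.

In both cases $x$ is joined to $Z_\infty$ inside $B$, hence $s(x)=t(x)$. Finally, by (\ref{tors.say}.1), every point of $Z\cap\partial C$ is joined to a vertex inside $Z\cap\partial C$, and vertices are rigid.
\end{proof}

\section{Proof of Theorem~\ref{main.thm}}

\begin{say}\label{main.pf}
Uniqueness is part of Lemma~\ref{sys.lem}. The linear span of a flat of dimension $\geq 3$ has dimension $\geq 4$, so it meets every subspace of codimension $\leq 3$ nontrivially. Thus case (2) follows from Theorem~\ref{flats.thm}.

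For case (1), assume that $\fm^3=0$, and take $M_0=M$ and $J=\fm^2$. Let $c$ be a system for which $\Sigma$ is good. By Lemma~\ref{sys.lem}, we need to show that $\Sigma'$ is good.

Modulo $\fm^2$ the group $G$ is abelian, and goodness can be checked one weight at a time. Each weight is trivial on a subtorus of codimension $\leq 1$. So, by (\ref{flats.pf}.1), $\Sigma'$ is good modulo $J$, and both classes $o(c,\Sigma)$ and $o(c,\Sigma')$ are defined. By (\ref{tors.say}.3) it is enough to show that they are equal for every $u,\rho$.

Let $W$ be the vector space of all collections $\alpha=(\alpha_\sigma)$ of elements of $\fg$, indexed by the simplices of $\Sigma$ and $\Sigma'$, such that $\alpha_\sigma-\alpha_\pi\in\fh_\pi$ whenever $\pi$ is a face of $\sigma$. It is graded by $M$. Let $t_1,\dots,t_k$ be a basis of the kernel of the projection $\fm\to J$. The elements of Paragraph~\ref{tors.say} can be chosen in the form
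$$
g_\sigma=\exp\bigl(\textstyle\sum_i t_i\alpha^i_\sigma+\beta_\sigma\bigr),
$$
where $\alpha^i\in W$, $\beta_\sigma\in\fg\otimes J$, and $\beta_\sigma=0$ unless $\sigma$ is a vertex. By the Baker--Campbell--Hausdorff formula, $\kappa_{\sigma\pi}$ is the coefficient of $\chi^u\partial_\rho$ in
$$
\beta_\pi-\beta_\sigma-\tfrac12\textstyle\sum_{i,j}t_it_j\,[\alpha^i_\sigma,\alpha^j_\pi].
\eqno{(\ref{main.pf}.1)}
$$

For $\alpha,\gamma\in W$, consider the auxiliary system $\exp(s\alpha_v+t\gamma_v)H_v$ over the ring $\CC[s,t]/(s^2,t^2)$. Both triangulations are good for it modulo $st$, although they need not be good for the system itself. Write its obstruction classes as $st\cdot b_\Sigma(\alpha,\gamma)$ and $st\cdot b_{\Sigma'}(\alpha,\gamma)$. By (\ref{main.pf}.1), the class $b_\Sigma(\alpha,\gamma)\in H^1(Z,V\cap Z;\CC)$ is given by the coefficients of $\chi^u\partial_\rho$ in
$$
-\tfrac12\bigl([\alpha_\sigma,\gamma_\pi]+[\gamma_\sigma,\alpha_\pi]\bigr).
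$$
So $b_\Sigma$ is bilinear, and
$$
o(c,\Sigma)=\delta(\beta)+\tfrac12\textstyle\sum_{i,j}t_it_j\,b_\Sigma(\alpha^i,\alpha^j).
\eqno{(\ref{main.pf}.2)}
$$
Here $\delta(\beta)$ is the class of the trivial torsor with its vertex section shifted according to the $\beta_v$. It does not depend on the triangulation, and the analogous formula holds for $\Sigma'$.

It remains to prove that $b_\Sigma(\alpha,\gamma)=b_{\Sigma'}(\alpha,\gamma)$. By bilinearity we may assume that $\alpha$ and $\gamma$ are homogeneous. Both sides are 0 unless $u$ is the sum of their weights. Now replace $M_0$ by the saturation of the lattice spanned by these two weights; it has rank $\leq 2$. By (\ref{flats.pf}.1), the triangulations match for the auxiliary system modulo $st$. So the isomorphism $\Phi$ is defined.

Over $Z\cap P_1$ the triangulations agree, and the identity extends $\Phi$. The linear span of a flat of dimension $\geq 2$ has dimension $\geq 3$, so it contains a nonzero vector on which $M_0$ vanishes. Applying Lemma~\ref{ray.lem} to these flats in order of increasing dimension, we extend $\Phi$ to $Z$. The required equality now follows from (\ref{tors.say}.5). \qed
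\end{say}

\section{Open problems}

The toric case of Wang's conjecture predicts a positive answer to the following.

\begin{ques}
Does Theorem~\ref{main.thm} hold for every deformation $X_A$, without assuming (1) or (2)?
\end{ques}

{\it Comments.} By Theorem~\ref{flats.thm}, applied to the trivial subtorus, the answer is yes if the triangulations differ only on 2-dimensional flats. The first case not covered here is that of third order deformations of 4-folds. If $M_0=M$, then the rigid points of a flat are just its vertices, and the half-lines of Lemma~\ref{ray.lem} do not exist.

The reduction in Paragraph~\ref{main.pf} does not directly extend to third order either. A cubic term involves only 3 weights, but the second order obstructions of different pairs of weights can cancel each other. So the terms can no longer be treated separately.

\begin{ques}
Does (\ref{main.thm}.1) hold for arbitrary K-equivalent, smooth, complete varieties?
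\end{ques}

{\it Comments.} Example~\ref{local.exmp} shows that it is not enough to compare discrepancies over one codimension 2 component of the exceptional locus. The global input in our proof is that every flat lies in an affine space, over which the obstruction torsors can be extended. I do not know what should replace this for non-toric varieties.

\begin{thebibliography}{Wan02}

\bibitem[Art68]{artin}
M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[CLS11]{cls}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., Providence, RI, 2011.

\bibitem[FS26a]{fs-a}
O.~Fujino and H.~Sato, \emph{Smooth minimal fourfolds not connected by smooth elementary flops}, arXiv:2611.24292, 2026.

\bibitem[FS26b]{fs-b}
O.~Fujino and H.~Sato, \emph{A disconnected flip graph for 31 points in $\RR^4$ via toric fivefolds}, arXiv:2612.36749, 2026.

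\bibitem[Huy97]{huy}
D.~Huybrechts, \emph{Birational symplectic manifolds and their deformations}, J. Differential Geom. \textbf{45} (1997), 488--513.

\bibitem[Ilt11]{ilten}
N.~O. Ilten, \emph{Deformations of smooth toric surfaces}, Manuscripta Math. \textbf{134} (2011), 123--137.

\bibitem[IR24]{ir}
N.~Ilten and S.~Robins, \emph{Locally trivial deformations of toric varieties}, arXiv:2409.02824, 2024.

\bibitem[IT20]{it}
N.~Ilten and C.~Turo, \emph{Deformations of smooth complete toric varieties: obstructions and the cup product}, Algebra Number Theory \textbf{14} (2020); arXiv:1812.09254.

\bibitem[IV12]{iv}
N.~O. Ilten and R.~Vollmert, \emph{Deformations of rational $T$-varieties}, J. Algebraic Geom. \textbf{21} (2012), 531--562.

\bibitem[Kaw16]{kaw}
Y.~Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. \textbf{2} (2016), 196--207; numbering as in arXiv:1412.8040.

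\bibitem[KM92]{km}
J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[Law72]{lawson}
C.~L. Lawson, \emph{Transforming triangulations}, Discrete Math. \textbf{3} (1972), 365--372.

\bibitem[LL86]{ll}
D.~T. Lee and A.~K. Lin, \emph{Generalized Delaunay triangulation for planar graphs}, Discrete Comput. Geom. \textbf{1} (1986), 201--217.

\bibitem[Rei83]{reid}
M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, Boston, 1983, pp.~395--418.

\bibitem[Sch71]{schl}
M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[Wan02]{wang}
C.-L. Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160, 2002.

\end{thebibliography}

\end{document}
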